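\documentclass[11pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gl}{\lambda}
\newcommand{\Co}{C_0(\cG)}
\newcommand{\Cii}{C_0^2(\cG)}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Brownian Motions and the Maximum Principle]{Brownian Motions on Metric Graphs\\ and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Kostrykin, Potthoff and Schrader that
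the Brownian motions on a finite metric graph correspond one-to-one to the
Wentzell boundary conditions at its vertices. The boundary conditions of a given
process are found by separating a linear subspace from an orthant. Conversely,
the process with given boundary conditions is obtained from the maximum
principle and a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

The question of how a Brownian particle may continue after reaching the end of
an interval goes back to Feller~\cite{Fe52, Fe54}. His answer, which
Wentzell~\cite{We59} carried over to higher dimensions, is a boundary condition
for the generator. If the particle cannot jump back into the interval, this
condition is a linear relation between a function and its first two derivatives.
It\^o and McKean~\cite{ItMc63} built the paths of the corresponding processes
with the help of local time. A textbook account is in~\cite{Kn81}.

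On metric graphs the semigroup side of the question was taken up by
Lumer~\cite{Lu80} and, for diffusions without killing, by Freidlin and
Wentzell~\cite[Theorem~3.1]{FrWe93}. Feller generators with first order vertex
conditions are studied in~\cite{KPS08}. For more recent semigroup treatments of
related vertex conditions see~\cite{Gr22, BoPi25}. The complete result for
Brownian motions, including killing, stickiness and traps, is due to Kostrykin,
Potthoff and Schrader~\cite{KPS12}, and it is their result which we prove here.
Werner~\cite{We18a, We18b} has extended their method to processes which may jump
away from the vertices.

In~\cite{KPS12} the boundary condition at a vertex is derived by distinguishing
traps, holding points and instantaneous points, and by extracting a convergent
subsequence from the exit data of shrinking balls. That these conditions describe
the whole domain of the generator is shown by estimating the inverse of a matrix
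function of the spectral parameter. For the converse, processes on star graphs
are built from Walsh processes and their local times~\cite{KPS11}. These are
then glued together, and the Markov property of the result is verified in a long
sequence of lemmas.

The present proof needs none of these steps. It starts from the observation that
the Wentzell condition at a vertex $v$ says that the vector
\[
   \Bigl(f(v),\ \bigl(-f'(v_l)\bigr)_l,\ \tfrac12 f''(v)\Bigr)
\]
is orthogonal to a fixed vector with non-negative entries. By Gordan's
theorem~\cite{Go73}, a linear space of functions obeys such a condition as soon
as none of its members makes all the displayed entries strictly positive. For
the range of the resolvent of a Brownian motion this is just a local maximum
principle. Read in the other direction, the same signs show that the resolvent
equation has at most one solution. Solvability follows, because the equation
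reduces to a square linear system for the values at the vertices. The Feller
property of a Brownian motion is a by-product, and tadpoles require no separate
treatment.

Several ingredients are classical. The link between boundary conditions and the
maximum principle, and its use together with the Hille--Yosida theorem, belong to
the line of work from Feller and Wentzell to~\cite{FrWe93, Gr22, BoPi25}; the
closest precedent for our existence proof is~\cite{FrWe93}.
Lemma~\ref{lem_res} is the first passage time argument of~\cite{Kn81, KPS12}.
Recognizing a Brownian motion on the edges by the resolvent of the stopped
process is an idea also used in~\cite[Section~2]{We18a}. Our proof of path
continuity is a variant of the argument of Dynkin and Kinney,
cf.~\cite[Proposition~4.2.9]{EtKu86}. We are not aware of an earlier derivation
of the vertex conditions from Gordan's theorem.

The article is divided as follows. Section~\ref{sect_main} contains the two
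theorems and the general facts about Markov processes which we quote. The Laplace
operator is studied in section~\ref{sect_op}. The theorems are proved in
sections~\ref{sect_char} and~\ref{sect_ex}, and section~\ref{sect_disc} comments
on the scope of the method.

\section{Main Results}\label{sect_main}

A \emph{metric graph} $\cG$ consists of finitely many \emph{edges}, each a copy
of $[0,\infty)$ or of an interval $[0,\rho]$ with $0<\rho<\infty$, some of whose
endpoints are identified. The resulting classes of endpoints form the set $V$ of
\emph{vertices}, and $d$ is the path distance. We write $\cL(v)$ for the set of
edge ends at $v\in V$. Thus a tadpole, that is, an edge from $v$ to itself,
contributes two elements to $\cL(v)$. The cemetery $\Delta$ is the point at
infinity of $\cG$, isolated if $\cG$ is compact. All functions on $\cG$ are real
valued and are given the value $0$ at $\Delta$.

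Let $B$ denote \emph{absorbed Brownian motion} on $\cG$: it moves as a standard
Brownian motion in the coordinate of its edge until it is at a vertex, and there
it stays forever. For any process, $T$ denotes the first time $t\ge0$ at which it
is in $V$.

\begin{definition}\label{def_bm}
A \emph{Brownian motion on $\cG$} is a normal, strong Markov process $X$ on
$\cG$, with lifetime $\zeta$ and a filtration satisfying the usual conditions,
such that for every starting point $\xi\in\cG$
\begin{enumerate}
\item[(i)] almost all paths are c\`adl\`ag, and continuous on $[0,\zeta)$;
\item[(ii)] the stopped process $X(\,\cdot\wedge T)$ has the same finite
dimensional distributions as $B$.
\end{enumerate}
\end{definition}

This is the definition of~\cite{KPS12}. The Feller property is not part of it.

Let $\Co$ be the space of continuous functions vanishing at infinity, with the
sup-norm. Its subspace $\Cii$ consists of those $f$ which are twice continuously
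differentiable on $\cG\setminus V$ and for which $f''$ extends to an element of
$\Co$. Such an $f$ is of class $C^2$ on every closed edge. For $l\in\cL(v)$ we
let $f'(v_l)$ be its derivative at $v$ in the direction leading from $v$
into~$l$. At distance $r$ from $v$ along $l$ the value of $f$ is therefore
\begin{equation}\label{taylor}
   f(v)+r f'(v_l)+\tfrac12 r^2 f''(v)+o(r^2).
\end{equation}
We collect the boundary values at $v$ in the vector
\[
   J_vf=\Bigl(f(v),\ \bigl(-f'(v_l)\bigr)_{l\in\cL(v)},\ \tfrac12 f''(v)\Bigr)
   \in\R^{|\cL(v)|+2}.
\]
By \emph{data} $a$, $b$, $c$ we mean a family of vectors
$w_v=\bigl(a_v,(b_{v_l})_{l\in\cL(v)},c_v\bigr)$, $v\in V$, with non-negative
entries such that
\begin{equation}\label{data}
   a_v+\sum_{l\in\cL(v)}b_{v_l}+c_v=1,\qquad a_v<1.
\end{equation}
Given data, put
\[
   W_vf=w_v\cdot J_vf
       =a_vf(v)-\sum_{l\in\cL(v)}b_{v_l}f'(v_l)+\tfrac12c_vf''(v),
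\]
and let $\cH_{a,b,c}$ be the space of all $f\in\Cii$ which satisfy the
\emph{Wentzell boundary condition} $W_vf=0$ at every $v\in V$. The two main
theorems of~\cite{KPS12} are as follows.

\begin{theorem}[Feller's theorem for metric graphs]\label{thm_char}
Every Brownian motion on $\cG$ is a Feller process. There are unique data $a$,
$b$, $c$ such that its generator on $\Co$ is $Af=\frac12f''$ with domain
$\cD(A)=\cH_{a,b,c}$.
\end{theorem}

\begin{theorem}\label{thm_ex}
For all data $a$, $b$, $c$ there exists a Brownian motion on $\cG$ whose
generator is $Af=\frac12f''$ with domain $\cD(A)=\cH_{a,b,c}$.
\end{theorem}

Since the generator and the finite dimensional distributions of a Feller process
determine each other, we obtain the

\begin{corollary}
Up to equality of finite dimensional distributions, the Brownian motions on
$\cG$ are in bijection with the data $a$, $b$, $c$.
\end{corollary}

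We shall use three textbook facts, valid on every locally compact separable
metric space. A \emph{Feller semigroup} is a strongly continuous semigroup of
positive contractions on $\Co$.

\smallskip\noindent
\textbf{(A)} \emph{The Hille--Yosida theorem}~\cite[Theorem~4.2.2]{EtKu86}. Let
$A$ be a densely defined operator on $\Co$ such that $\gl-A$ is onto for all
$\gl>0$, and such that $Af(\xi)\le0$ whenever $f\in\cD(A)$ has a non-negative
global maximum at $\xi$. Then $A$ is the generator of a Feller semigroup
$(U_t)$, and $(\gl-A)^{-1}=\int_0^\infty e^{-\gl t}U_t\,dt$.

\smallskip\noindent
\textbf{(B)} \emph{Existence of Feller processes}~\cite[Theorem~I.9.4]{BlGe68},
\cite[Sections~III.7--III.11]{RoWi00}. Every Feller semigroup is the transition
semigroup of a normal, strong Markov process $X$ whose filtration satisfies the
usual conditions, and whose paths are c\`adl\`ag in $\cG\cup\{\Delta\}$ and stay
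at $\Delta$ once they are there. This process is quasi-left-continuous: if
stopping times $\tau_n$ increase to $\tau$, then $X_{\tau_n}\to X_\tau$ a.s.\ on
$\{\tau<\infty\}$.

\smallskip\noindent
\textbf{(C)} \emph{Dynkin's formula.} The resolvent
$R_\gl g(\xi)=E_\xi\int_0^\infty e^{-\gl t}g(X_t)\,dt$ of a right continuous
strong Markov process satisfies, for $g\in\Co$, $\gl>0$ and every stopping
time~$\tau$,
\begin{equation}\label{dynkin}
   R_\gl g(\xi)=E_\xi\Bigl(\int_0^\tau e^{-\gl t}g(X_t)\,dt
                 +e^{-\gl\tau}R_\gl g(X_\tau)\Bigr),
\end{equation}
where the last term is $0$ on $\{\tau=\infty\}$. This is the strong Markov
property at $\tau$.

\section{The Laplace Operator with Wentzell Boundary Conditions}\label{sect_op}

For $\gl>0$ and $f\in\Cii$ we write $L_\gl f=\gl f-\frac12f''$. We begin with the
Dirichlet problem, in which the edges do not interact.

\begin{lemma}\label{lem_dir}
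For $\gl>0$, $g\in\Co$ and $\alpha\in\R^V$ there is exactly one
$u=u_{g,\alpha}\in\Cii$ with $L_\gl u=g$ and $u|_V=\alpha$. It is given by
\begin{equation}\label{fp}
   u_{g,\alpha}(\xi)=E_\xi\Bigl(\int_0^T e^{-\gl t}g(B_t)\,dt
                     +e^{-\gl T}\alpha(B_T)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt{2\gl}$. On an edge $I$ the function
$\kappa^{-1}\int_I e^{-\kappa|x-y|}g(y)\,dy$ solves the equation, and it vanishes
at infinity if $I$ is unbounded. There is exactly one way to match the prescribed
end values by adding a combination of $e^{\pm\kappa x}$, or a multiple of
$e^{-\kappa x}$ if $I$ is unbounded. The pieces form a function $u\in\Co$, and
$u''=2(\gl u-g)$ shows that $u\in\Cii$. It\^o's formula for $e^{-\gl t}u(B_t)$ on
$[0,T]$ gives~\eqref{fp}.
\end{proof}

For the rest of this section we fix data and write $\cH=\cH_{a,b,c}$.

\begin{lemma}\label{lem_max}
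If $f\in\cH$ has a non-negative maximum at $\xi$, then $f''(\xi)\le0$.
\end{lemma}

\begin{proof}
This is clear unless $\xi$ is a vertex $v$. Suppose that $f''(v)>0$. Since $v$ is
a maximum, \eqref{taylor} forces $f'(v_l)<0$ for all $l\in\cL(v)$. So the first
entry of $J_vf$ is non-negative and all others are strictly positive. As $a_v<1$,
we get $W_vf>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_bij}
For every $\gl>0$, $L_\gl$ maps $\cH$ bijectively onto $\Co$.
\end{lemma}

\begin{proof}
If $f\in\cH$ and $L_\gl f=0$, then by lemma~\ref{lem_max} neither $f$ nor $-f$
has a strictly positive maximum, so $f=0$. This proves injectivity. It also shows
that the linear map $\alpha\mapsto(W_vu_{0,\alpha})_{v\in V}$ of $\R^V$ into
itself is injective. Hence this map is onto. Given $g\in\Co$, we can therefore
choose $\alpha$ with $W_vu_{0,\alpha}=-W_vu_{g,0}$ for all $v$. Then
$f=u_{g,0}+u_{0,\alpha}$ belongs to $\cH$, and $L_\gl f=g$.
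\end{proof}

Next we show that the boundary conditions can be enforced by a small change near
the vertices. Call a function \emph{flat} if it belongs to $\Cii$, has compact
support, and is constant in a neighborhood of each vertex.

\begin{lemma}\label{lem_app}
For $f\in\Cii$ there are $f_n\in\cH$, defined for all large $n$, such that
$f_n\to f$ uniformly, and $f_n=f$ wherever $d(\,\cdot\,,V)\ge1/n$. If $f$ is flat
and non-negative, then for large $n$ we have $f_n\ge0$ and $\{f_n>0\}=\{f>0\}$.
\end{lemma}

\begin{proof}
Let $2/n$ be smaller than the length of every edge, and set
$\varphi_{v,n}(\xi)=\bigl(1-n\,d(\xi,v)\bigr)_+^3$. This function belongs to
$\Cii$ and vanishes near all vertices other than $v$. By~\eqref{data},
\[
   W_v\varphi_{v,n}=a_v+3n\sum_{l\in\cL(v)}b_{v_l}+3n^2c_v
   \ \ge\ a_v+3n(1-a_v),
\]
which exceeds $a_v$ and tends to infinity. Hence
\[
   f_n=f-\sum_{v\in V}\frac{W_vf}{W_v\varphi_{v,n}}\,\varphi_{v,n}
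\]
has the properties stated first. If $f$ is flat and $n$ is large, then within
distance $1/n$ of $v$ we have
$f_n=f(v)\bigl(1-a_v\varphi_{v,n}/W_v\varphi_{v,n}\bigr)$, and the second factor
is strictly positive.
\end{proof}

\begin{proposition}\label{prop_gen}
The operator $Af=\frac12f''$ with domain $\cH$ is the generator of a Feller
semigroup.
\end{proposition}

\begin{proof}
The flat functions form an algebra which separates points and has no common zero.
By the Stone--Weierstrass theorem they are dense in $\Co$, and by
lemma~\ref{lem_app} so is $\cH$. The other hypotheses of~(A) are
lemmas~\ref{lem_max} and~\ref{lem_bij}.
\end{proof}

\section{Proof of Theorem~\ref{thm_char}}\label{sect_char}

Let $X$ be a Brownian motion on $\cG$ with resolvent $(R_\gl)$, and put
$\cD=R_1\Co$. The theorem will follow from two lemmas, one for the edges and one
for the vertices.

\begin{lemma}\label{lem_res}
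For $g\in\Co$ and $\gl>0$ we have $R_\gl g\in\Cii$ and $L_\gl R_\gl g=g$.
\end{lemma}

\begin{lemma}\label{lem_orth}
Let $v\in V$. There is no $f\in\cD$ for which all entries of $J_vf$ are strictly
positive.
\end{lemma}

\begin{proof}[Proof of lemma~\ref{lem_res}]
By definition~\ref{def_bm} the process $X(\,\cdot\wedge T)$ a.s.\ never reaches
$\Delta$. So its paths are continuous, and it has the same law on path space
as~$B$. For $\tau=T$ the right hand side of~\eqref{dynkin} therefore equals that
of~\eqref{fp} with $\alpha=(R_\gl g)|_V$. Thus $R_\gl g=u_{g,\alpha}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem_orth}]
Suppose that $f=R_1g$ is such a function. By~\eqref{taylor} and the continuity of
$f''$ there is an open ball $O$ around $v$ on whose closure $f\le f(v)$ and
$f''>0$. On $O$ we then have $g=f-\frac12f''<f(v)$. Start $X$ at $v$, and let
$\tau$ be its exit time from $O$. Right continuity gives $\tau>0$. If
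$\tau<\infty$, then $X_\tau\in\overline O\cup\{\Delta\}$ by continuity on
$[0,\zeta)$, and so $f(X_\tau)\le f(v)$, because $f(\Delta)=0<f(v)$. Hence almost
surely
\[
   \int_0^\tau e^{-t}g(X_t)\,dt+e^{-\tau}f(X_\tau)
   <(1-e^{-\tau})f(v)+e^{-\tau}f(v)=f(v).
\]
By~\eqref{dynkin} the left hand side has expectation $f(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_char}]
Fix $v\in V$. By lemma~\ref{lem_orth} the linear subspace $J_v\cD$ of
$\R^{|\cL(v)|+2}$ is disjoint from the open positive orthant. Separating these two
convex sets, we find a vector $w_v\ne0$ such that $w_v\cdot x\le w_v\cdot y$ for
all $x\in J_v\cD$ and all $y$ in the orthant. Since $J_v\cD$ is a subspace, $w_v$
is orthogonal to it. Then $w_v\cdot y\ge0$ on the orthant, so the entries of
$w_v$ are non-negative. (This is Gordan's theorem.) Normalize their sum to be
$1$. We cannot have $w_v=(1,0,\dotsc,0)$, because $R_1g(v)>0$ for every strictly
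positive $g\in\Co$. Thus the vectors $w_v$ are data $a$, $b$, $c$, and
$\cD\subset\cH_{a,b,c}$.

Let $A$ be the operator of proposition~\ref{prop_gen} for these data, and let
$(U_t)$ be its semigroup. For $g\in\Co$ and $\gl>0$ the resolvent equation gives
$R_\gl g=R_1\bigl(g+(1-\gl)R_\gl g\bigr)\in\cD\subset\cD(A)$. By
lemma~\ref{lem_res}, therefore, $R_\gl g=(\gl-A)^{-1}g$. So the bounded, right
continuous functions $t\mapsto E_\xi g(X_t)$ and $t\mapsto U_tg(\xi)$ have the
same Laplace transform, and they coincide. This proves that $X$ is a Feller
process with generator $A$.

It remains to see that the data are unique. Every vector in $\R^{|\cL(v)|+2}$
equals $J_vf$ for some $f\in\Cii$ vanishing near the other vertices: take the
quadratic polynomials in~\eqref{taylor} and cut them off. Hence $J_v\cH_{a,b,c}$
is the whole hyperplane orthogonal to $w_v$. Together with~\eqref{data} this
determines~$w_v$.
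\end{proof}

\section{Proof of Theorem~\ref{thm_ex}}\label{sect_ex}

Let data be given, and write $\cH=\cH_{a,b,c}$. Let $(U_t)$ be the semigroup of
proposition~\ref{prop_gen}, and let $X$ be the process which~(B) associates with
it. Then $X$ has the required generator. The next two lemmas verify
conditions~(ii) and~(i) of definition~\ref{def_bm}, and thereby prove the theorem.

\begin{lemma}\label{lem_edge}
For every starting point, $X(\,\cdot\wedge T)$ has the same finite dimensional
distributions as $B$.
\end{lemma}

\begin{proof}
Let $T_n$ be the first time $t\ge0$ at which $X$ is in the compact set
$\{d(\,\cdot\,,V)\le1/n\}$. These times increase to a limit $T'\le T$. On
$\{T'<\infty\}$ quasi-left-continuity gives $X_{T'}=\lim_nX_{T_n}\in V$. Hence
$T'=T$ almost surely.

Take $g\in\Co$ and $\gl>0$, and let $u=u_{g,\alpha}$ with $\alpha=\gl^{-1}g|_V$.
Let $u_n\in\cH$ be its approximations from lemma~\ref{lem_app}. Then
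$u_n=R_\gl L_\gl u_n$, and $L_\gl u_n(X_t)=g(X_t)$ for $t<T_n$. So~\eqref{dynkin}
reads
\[
   u_n(\xi)=E_\xi\Bigl(\int_0^{T_n}e^{-\gl t}g(X_t)\,dt
            +e^{-\gl T_n}u_n(X_{T_n})\Bigr).
\]
Since $u_n\to u$ uniformly, bounded convergence yields
\begin{align*}
   u(\xi)&=E_\xi\Bigl(\int_0^Te^{-\gl t}g(X_t)\,dt+\gl^{-1}e^{-\gl T}g(X_T)\Bigr)\\
         &=\int_0^\infty e^{-\gl t}E_\xi\,g(X_{t\wedge T})\,dt.
\end{align*}
By~\eqref{fp} the same formula holds with $B$ in place of $X$. Uniqueness of the
Laplace transform and right continuity give
$E_\xi\,g(X_{t\wedge T})=E_\xi\,g(B_t)$ for all $t$, $\xi$ and $g$.

Finally, $X(\,\cdot\wedge T)$ is a Markov process. Indeed, on $\{T>s\}$ its
continuation after time $s$ is the shifted process stopped at $V$, while on
$\{T\le s\}$ it rests at a vertex. We have just seen that its transition function
is that of $B$, and the lemma follows.
\end{proof}

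\begin{lemma}\label{lem_cont}
Almost surely $X$ is continuous on $[0,\zeta)$, and $X_{\zeta-}\in V$ if
$\zeta<\infty$.
\end{lemma}

\begin{proof}
Let $f\in\cH$ be non-negative with compact support, and let $O_f$ be the open set
$(\cG\cup\{\Delta\})\setminus\supp f$. There $f=Af=0$. As $n(U_{1/n}f-f)\to Af$
uniformly, we get $\varepsilon_n=\sup_{O_f}nU_{1/n}f\to0$. For fixed $m\in\N$ the
Markov property shows that
\[
   S_n=\sum_{k=0}^{mn-1}1_{O_f}(X_{k/n})\,f(X_{(k+1)/n})
\]
has expectation at most $m\varepsilon_n$. By Fatou's lemma, $\liminf_nS_n=0$
almost surely. On the other hand, if $X_{s-}\in O_f$ and $f(X_s)>0$ for some
$s\in(0,m]$, then the term of $S_n$ with $k/n<s\le(k+1)/n$ converges to
$f(X_s)>0$. Since $m$ is arbitrary, almost surely the pair $(X_{s-},X_s)$ never
lies in $O_f\times\{f>0\}$.

Given distinct points $\xi\in\cG\cup\{\Delta\}$ and $\eta\in\cG$, there is a
non-negative flat function which is positive at $\eta$ and vanishes near $\xi$.
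Lemma~\ref{lem_app} turns it into an $f$ as above with
$(\xi,\eta)\in O_f\times\{f>0\}$. By second countability, countably many of these
open sets cover all such pairs. Therefore almost surely every jump of $X$ is a
jump to $\Delta$, which is the first claim.

By lemma~\ref{lem_edge} and the Markov property, almost surely the path visits
$V$ during $[q,\zeta)$ for every rational $q\in[0,\zeta)$. As $V$ is closed, the
second claim follows.
\end{proof}

The second claim shows that $X$ does not escape to infinity in finite time. Hence
its paths are c\`adl\`ag also if $\Delta$ is regarded as an isolated point. The
proof of theorem~\ref{thm_ex} is complete.

\section{Discussion}\label{sect_disc}

The process of theorem~\ref{thm_ex} has been obtained from its semigroup. The
longer proof in~\cite{KPS12} exhibits, beyond the statement of the theorem, a
recipe for the paths in terms of Walsh processes and local times. Our argument
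does not reproduce that recipe. By theorem~\ref{thm_char} the two processes have
the same law.

\begin{remark}
The argument which replaces the matrix estimates of~\cite{KPS12} also works when
jumps from the vertices are allowed. In that setting
Werner~\cite[Theorem~1.1]{We18a} shows that the process is Feller, that
$Af=\frac12f''$, and that $\cD(A)$ is contained in the space $\widetilde\cH$ of
all $f\in\Cii$ with
\[
   W_vf=\int\bigl(f(\eta)-f(v)\bigr)\,\mu_v(d\eta),\qquad v\in V.
\]
Here the coefficients of $W_v$ are non-negative, and $\mu_v$ is a measure on
$\cG\setminus\{v\}$ which integrates $1-e^{-d(v,\cdot)}$ and is infinite if $c_v$
and all $b_{v_l}$ vanish. For general graphs the reverse inclusion is left open
in~\cite{We18a}.

Suppose that $f\in\widetilde\cH$ has a non-negative global maximum at $v$ with
$f''(v)>0$. As in lemma~\ref{lem_max}, all $f'(v_l)$ are negative. The left hand
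side above is then non-negative and the right hand side is non-positive, so both
vanish. This forces $c_v$ and all $b_{v_l}$ to be zero. But then $\mu_v$ has
infinite mass in every punctured neighborhood of $v$, and on a small one
$f<f(v)$, so the integral is negative after all. Thus lemma~\ref{lem_max} holds
on $\widetilde\cH$, and $L_1$ is injective there. Since $L_1$ already maps
$\cD(A)$ onto $\Co$, we conclude that $\cD(A)=\widetilde\cH$.
\end{remark}

\end{document}
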